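# The Volume of the Elliptic Bubbles in Moser's 4D Quadratic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moser's family of quadratic symplectic maps of $\mathbb R^4$ has a codimension-three bifurcation, the quadfurcation, in which four fixed points appear where there were none. Bäcker and Meiss observed numerically that bubbles of invariant two-tori account for most of the bounded orbits. We prove this near the bifurcation and compute the volume of the bubbles.

Suppose that the quadfurcation creates two doubly elliptic points and is not in 1:3 resonance. At distance $\Delta$ along a line in parameter space, the bounded orbits then have volume $V\Delta^2+o(\Delta^2)$, where $V$ is an explicit integral, and KAM tori fill all but $o(\Delta^2)$ of it. The formula extends uniformly to every way of approaching the bifurcation. The volume is exactly zero near a normally hyperbolic quadfurcation, and it is asymptotic to an explicit multiple of $\Delta^{5/2}$ for weakly coupled Hénon maps.

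Two further results need no small parameter. Moser's map has a bounded orbit if and only if it has a fixed point. Also, in the family where fixed points are created from none, the bounded volume obeys a bound that is independent of the linear part of the map and whose constant is within a factor $1.3$ of optimal.

## 1. Introduction

The size of the set of bounded orbits of a symplectic map has physical meaning. It measures the acceptance of a particle accelerator, the trapped population near a planetary resonance, and the weight of an accelerator mode. Near a bifurcating orbit the leading nonlinearity is usually quadratic, so quadratic maps are the natural models.

In two dimensions the model is Hénon's map [1]. It has no bounded orbits before its saddle-center bifurcation [2]. Just after such a bifurcation, the stable region is close to the interior of a separatrix loop; Kubyshin et al. [3] give the resulting asymptotic area for a microtron map. For three-dimensional, volume-preserving quadratic maps, the bounded set was studied numerically by Dullin and Meiss [4].

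Moser [5] found the normal form in four dimensions and showed that, generically, its bounded orbits lie in a compact set. Bäcker and Meiss [6, 7] discovered the quadfurcation, classified the fixed points that it creates, and gave an explicit ball containing the bounded orbits. The radius of that ball does not tend to zero at the bifurcation. Their computations indicate that there are no bounded orbits without fixed points, and that tori around the doubly elliptic points dominate the bounded set. To our knowledge neither statement has been proved. Related rigorous work concerns horseshoes of coupled Hénon maps [8] and umbilic bifurcations of lower-dimensional tori in nearly integrable flows [9].

We recall the map in §2 and separate its motion into a drift and a gyration. In §3 we prove global bounds and find the exact order at which the bounded set collapses. The main result, Theorem 4, is the volume formula in §4. Its proof uses averaging and the classical KAM theorem, and it requires a twist condition, which we verify for every parameter value. Symmetric matrices and coupled Hénon maps are treated in §5. The cases that remain open are listed in §6.

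## 2. Moser's quadratic, symplectic map

### 2.1 Normal Form

In the coordinates of [6], Moser's map is

$$
M(\xi,\eta)=\big(\xi+C^{-T}(-\eta+C\xi+\nabla U(\xi)),\;C\xi\big),\qquad \xi,\eta\in\mathbb R^2, \tag{1}
$$

with

$$
C=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad
U=a\xi_1+b\xi_2+\tfrac12c\,\xi_1^2+\varepsilon_2\xi_1^3+\xi_1\xi_2^2 .
$$

Here $\varepsilon_1=\det C=\pm1$ and $\varepsilon_2\in\{0,\pm1\}$. We set $\mu=\beta+\gamma$ and $\nu=\beta-\gamma$. Since $\eta_t=C\xi_{t-1}$, orbits are the solutions of

$$
C^T(\xi_{t+1}-\xi_t)-C(\xi_t-\xi_{t-1})=\nabla U(\xi_t). \tag{2}
$$

Fixed points correspond to critical points of $U$. The quadfurcation occurs at $a=b=c=0$, and it creates four fixed points from none when $\varepsilon_2=1$. **Except in Theorem 1, we assume that $\varepsilon_2=1$.**

Let $\mathcal B$ be the set of points whose full orbit is bounded, and let $\operatorname{Vol}$ be the measure $d\xi\,d\eta$. By a *KAM torus* we mean an invariant, real-analytic, Lagrangian two-torus on which the map is conjugate to a Diophantine translation.

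### 2.2 Hénon Coordinates

We use the transformation of [6, §4.1], followed by a shift. Let $\mathbf 1=(1,1)^T$ and

$$
G=\frac1{\sqrt{12}}\begin{pmatrix}1&1\\-\sqrt3&\sqrt3\end{pmatrix},\qquad \hat C=\sqrt{12}\,G^TCG,\qquad \sigma=\frac c{2\sqrt3},
$$

and put $\xi=G(q-\frac\sigma2\mathbf 1)$, $\eta=\frac1{\sqrt{12}}G^{-T}(p-\frac\sigma2\hat C\mathbf 1)$. Then $p_t=\hat Cq_{t-1}$, $d\xi\,d\eta=\frac1{12}dq\,dp$, and (2) becomes

$$
\hat C^T(q_{t+1}-q_t)-\hat C(q_t-q_{t-1})=\nabla W(q_t), \tag{3}
$$

where

$$
W(q)=\tfrac13(q_1^3+q_2^3)+\sigma q_1q_2-m\cdot q,\qquad m_{1,2}=-a\pm\sqrt3\,b+\tfrac1{16}c^2 . \tag{4}
$$

The function $W$ is the standard unfolding of the hyperbolic umbilic. The new matrix has $\det\hat C=\varepsilon_1$ and $\hat C_{12}-\hat C_{21}=\nu$. Its symmetric part is

$$
S=\frac1{2\sqrt3}\begin{pmatrix}\alpha+3\delta-\sqrt3\mu&\alpha-3\delta\\ \alpha-3\delta&\alpha+3\delta+\sqrt3\mu\end{pmatrix},\qquad \det S=\varepsilon_1-\tfrac14\nu^2 . \tag{5}
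$$

We measure the distance to the quadfurcation by

$$
h=\max\big(|m_1|^{1/2},|m_2|^{1/2},|\sigma|\big).
$$

Along a line $(a,b,c)=\Delta(a^*,b^*,c^*)$ with $(a^*,b^*)\ne0$, it is of order $\sqrt\Delta$.

### 2.3 Drift and Gyration

Suppose that $\nu\neq0$, and let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $\hat C^T-\hat C=\nu J$. As for a charge in a magnetic field, we write $q=z+w$ with a guiding center $z$ and a gyration $w$:

$$
z=(\nu J)^{-1}(\hat C^Tq-p),\qquad w=(\nu J)^{-1}(p-\hat Cq).
$$

Direct substitution turns the map into

$$
z'=z+f,\qquad w'=R(w-f),\qquad f=(\nu J)^{-1}\nabla W(z+w),\qquad R=\hat C^{-T}\hat C . \tag{6}
$$

The symplectic form is $\nu(dz_1\wedge dz_2-dw_1\wedge dw_2)$, so $dq\,dp=\nu^2dz\,dw$. We write $y=(z,w)$ and $L=\operatorname{id}\oplus R$.

The matrix $R$ satisfies $\det R=1$, $R^TSR=S$ and $\operatorname{tr}R=2-\varepsilon_1\nu^2$. It is hyperbolic if $\det S<0$. If $\det S>0$, that is, if $\varepsilon_1=1$ and $\nu^2<4$, it is conjugate to the rotation by an angle $\omega$ with $2\cos\omega=2-\nu^2$. This is the case in which two doubly elliptic points are born [6].

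## 3. Bounded Orbits

### 3.1 Fixed Points

The left side of (2) telescopes. Hence the time average of $\nabla U$ vanishes on every bounded orbit.

**Theorem 1.** *For all parameters, including every $\varepsilon_2\in\{0,\pm1\}$, the map (1) has an orbit that is bounded in forward time if and only if it has a fixed point.*

*Proof.* Suppose that there is a forward-bounded orbit, and first let $\varepsilon_2=1$. Both components of

$$
\nabla W=(q_1^2+\sigma q_2-m_1,\;q_2^2+\sigma q_1-m_2)
$$

are convex. By Jensen's inequality, any limit point of the time averages of $q_t$ lies in $Z=\{\partial_1W\le0,\ \partial_2W\le0\}$. Thus the compact set $Z$ is not empty.

If $\sigma\ge0$, minimize $q_1+q_2$ on $Z$. Were $\partial_iW<0$ at the minimizer, a small decrease of $q_i$ would preserve both inequalities. So $\nabla W=0$ there. If $\sigma<0$, maximize instead.

When $\varepsilon_2=-1$, or $\varepsilon_2=0$ and $c\ne0$, there is always a fixed point [6, §3.1]. In the remaining case $\nabla U=(a+\xi_2^2,\,b+2\xi_1\xi_2)$, and averaging the first component gives $a\le0$. If $a<0$, then $\nabla U$ has a zero. If $a=0$, the average of $\xi_2^2$ vanishes, hence so does that of $\xi_1\xi_2$. Then $b=0$, and the origin is fixed. ∎

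The case $\varepsilon_2=1$ can also be deduced from Polyak's convexity theorem for pairs of quadratic functions [10].

### 3.2 Explicit Bounds

For $s>0$, completing squares gives

$$
s\,\partial_1W+s^{-1}\partial_2W=|x|^2-P_s, \tag{7}
$$

where

$$
x=\Big(s^{1/2}\big(q_1+\tfrac{\sigma}{2s^2}\big),\;s^{-1/2}\big(q_2+\tfrac{\sigma s^2}2\big)\Big),\qquad P_s=sm_1+\frac{m_2}s+\frac{\sigma^2}4\big(s^3+s^{-3}\big).
$$

In particular $P_1=2(c^2/12-a)$.

**Theorem 2.** *If $\mathcal B$ is not empty, then $P_s\geq0$ for all $s>0$, and every bounded orbit satisfies*

$$
\big|q_t+\tfrac\sigma2\mathbf 1\big|^2\le3P_1+4\|\hat C\|\sqrt{2P_1}. \tag{8}
$$

*Moreover, for every matrix $C$,*

$$
\operatorname{Vol}\mathcal B\le\frac{3\pi^2}8\inf_{s>0}P_s^2\le\frac{3\pi^2}2\Big(\frac{c^2}{12}-a\Big)^2 . \tag{9}
$$

*Proof.* Averaging (7) along a bounded orbit gives $P_s\ge0$. Now take $s=1$, and let $u=\hat C\mathbf 1$, $v=\hat C^T\mathbf 1$ and $g_t=u\cdot x_{t+1}-v\cdot x_t$. By (3) and (7),

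$$
g_t-g_{t-1}=|x_t|^2-P_1\ge-P_1 . \tag{10}
$$

Choose $t$ with $g_t>\sup g-\epsilon$. Then $g_{t+2}-g_t<\epsilon$, so $|x_{t+1}|^2+|x_{t+2}|^2<2P_1+\epsilon$. It follows that $g_{t+1}\le2\|\hat C\|\sqrt{2P_1+\epsilon}$. Since $g_t\le g_{t+1}+P_1$, we obtain

$$
\sup g\le P_1+2\|\hat C\|\sqrt{2P_1}.
$$

The same argument in reversed time gives this bound for $-\inf g$. Then (10) implies (8). In particular $\mathcal B$ is compact.

Let $s$ be arbitrary again. The pair $(x_0,x_{-1})$ is a system of coordinates with volume element $dq\,dp$. Integrate (3) over the invariant set $\mathcal B$. The left side integrates to zero because $M$ preserves volume. By (7), the mean of $|x_0|^2+|x_{-1}|^2$ over $\mathcal B$ is therefore $2P_s$, whenever $\mathcal B$ has positive volume.

Among sets of volume $\frac{\pi^2}2\rho^4$ in $\mathbb R^4$, the centered ball has the least mean square radius, namely $\frac23\rho^2$. Thus $\rho^2\le3P_s$, and the $dq\,dp$-volume of $\mathcal B$ is at most $\frac{9\pi^2}2P_s^2$. Division by $12$ gives (9). ∎

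At the quadfurcation, (8) shows that $\mathcal B$ is a single point.

Escape time plots detect forward-bounded orbits, and these have the same volume as $\mathcal B$. Indeed, the points whose forward orbit stays in a given ball form a set $\Lambda$ of finite volume with $M\Lambda\subset\Lambda$. So $\Lambda$ agrees with $\bigcap_{t\ge0}M^t\Lambda\subset\mathcal B$ up to a null set.

### 3.3 Collapse at the Quadfurcation

For $\sigma=0$ and $m_1,m_2>0$ the fixed points are at $q=(\pm\sqrt{m_1},\pm\sqrt{m_2})$. The order $h$ in the next theorem is therefore optimal. The symbol $\lesssim$ hides constants that depend only on $C$.

**Theorem 3.** *Suppose that $\det S\neq0$ and $0<h\le1$. Every bounded orbit satisfies $|q_t|\lesssim h$. If $\nu=0$, then also $|q_{t+1}-q_t|\lesssim h^{3/2}$.*

*Proof.* We use a discrete version of the test function method [11]. It suffices to prove the bounds at $t=0$. Taking the scalar product of (3) with $\mathbf 1$ gives

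$$
u\cdot(q_{t+1}-q_t)-v\cdot(q_t-q_{t-1})\ge\tfrac12|q_t|^2-3h^2 .
$$

Multiply by $\phi_t=(1+t^2/n^2)^{-1}$, where $n\ge1$, and sum by parts. The left side becomes

$$
\sum_tq_t\cdot\big[u(\phi_{t+1}-2\phi_t+\phi_{t-1})+(u-v)(\phi_t-\phi_{t+1})\big]\lesssim\Big(\frac1{n^2}+\frac{|\nu|}n\Big)\sum_t\phi_t|q_t| .
$$

Young's inequality then yields

$$
\sum_{|t|\le n}|q_t|^2\lesssim n\Big(h^2+\frac{\nu^2}{n^2}+\frac1{n^4}\Big). \tag{11}
$$

Note also that $|\nabla W(q)|\lesssim|q|^2+h^2$.

Suppose that $\nu\ne0$, and take $n=\lceil1/h\rceil$. By (11), there is a time $t_1$ with $|t_1|\le n$ and $|q_{t_1}|+|q_{t_1-1}|\lesssim h$, so that $|y_{t_1}|\lesssim h$. In addition, the kicks in (6) satisfy $\sum_{|t|\le n}|f_t|\lesssim h$. Hence $|z_0|\lesssim h$.

If $R$ is elliptic, its powers are bounded, and $|w_0|\lesssim h$ in the same way. If $R$ is hyperbolic, the bounded solution of $w_{t+1}=R(w_t-f_t)$ satisfies $\sup|w_t|\lesssim\sup|f_t|\lesssim h$.

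Suppose that $\nu=0$, and take $n=2\lceil h^{-1/2}\rceil$. By (3) and (11), the velocity $q_{t+1}-q_t$ has total variation $\lesssim nh^2\lesssim h^{3/2}$ on $[-n,n]$. Each of the intervals $[-n,-n/2]$ and $[n/2,n]$ contains a time at which $|q_t|\lesssim h$. The mean velocity between these two times is $\lesssim h^{3/2}$. So the velocity is $\lesssim h^{3/2}$ throughout the window, and $|q_0|\lesssim h$. ∎

## 4. Quadfurcation

### 4.1 Wells

The guiding center will turn out to drift along level curves of a cubic of the form (4). We begin by describing the closed curves.

Let $z_e$ be a nondegenerate minimum of $W$, and let $E_e=W(z_e)$. For unit vectors $e$ write

$$
W(z_e+te)=E_e+t^2Q(e)+t^3K(e),\qquad K(e)=\tfrac13(e_1^3+e_2^3),
$$

and define the *depth*

$$
d=\min_{K(e)\neq0}\frac{4Q(e)^3}{27K(e)^2}>0 .
$$

It depends continuously on the parameters. Maxima are reduced to minima by the symmetry $(z,\sigma,W)\to(-z,-\sigma,-W)$.

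**Lemma 1.** *For $E_e<E<E_e+d$, the flow $\dot z=J\nabla W$ has a periodic orbit at level $E$ that is star-shaped about $z_e$. The enclosed area $A$ is analytic in $E$ and the parameters, and is continuous up to both ends of the interval. The period $T=\partial_EA$ tends to infinity as $E\uparrow E_e+d$.*

*Every nonconstant periodic orbit arises in this way from a nondegenerate minimum or maximum. There is at most one extremum of each kind.*

*Proof.* Along a ray with $K(e)\ge0$, the function $W$ increases without bound. If $K(e)<0$, it increases to the maximum $E_e+4Q^3/27K^2$ and then decreases. So for $E_e<E<E_e+d$ each ray first reaches level $E$ at a simple root. These roots trace the orbit, and they give the stated regularity of $A$.

On a ray that realizes $d$, the maximum is at a point $z_s$ where both the radial and the angular derivative of $W$ vanish. The orbits approach this equilibrium as $E\uparrow E_e+d$, so $T\to\infty$.

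Conversely, let $\Gamma$ be a nonconstant periodic orbit at level $E$. The disk that it bounds contains an extremum of $W$ with value different from $E$; say it is a minimum $z_e$. On each line through $z_e$, $W$ is a nonconstant polynomial of degree at most three with a local minimum at $z_e$. Hence $Q(e)>0$ for all $e$.

The curve $\Gamma$ crosses the ray through $z_s$ at a regular point, so $E<E_e+d$. If $\Gamma$ differed from the star-shaped orbit at this level, a line through $z_e$ would meet $\{W=E\}$ four times, which is impossible.

Finally, the set on which $D^2W$ is positive definite is convex, so it contains at most one critical point. ∎

We call the union of these orbits around one extremum a *well*. Let $\mathcal A(m,\sigma)$ be the total area of the wells, of which there are at most two. The critical levels have measure zero, so $\mathcal A$ is the area of the set of bounded orbits of the flow.

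For $\sigma=0$ the area is elementary. It vanishes unless $m_1,m_2>0$. If $0<m_1\le m_2$, the minimum is enclosed by the level curve through the saddle $(-\sqrt{m_1},\sqrt{m_2})$. In coordinates $(X,Y)$ centered at the saddle, this curve is

$$
X^3+Y^3=3\sqrt{m_1}X^2-3\sqrt{m_2}Y^2 .
$$

Setting $Y=tX$ gives $X=3(\sqrt{m_1}-\sqrt{m_2}t^2)/(1+t^3)$, and the well has area $\frac12\int X^2dt$. The second well is congruent to the first. Therefore

$$
\mathcal A(m,0)=9m_2\int_{-\tau}^{\tau}\Big(\frac{\tau^2-t^2}{1+t^3}\Big)^2dt,\qquad\tau=(m_1/m_2)^{1/4}. \tag{12}
$$

For $m_1>m_2$, exchange the indices. If $m_1=m_2$, then $\mathcal A=2\sqrt3\,\pi m_1$.

### 4.2 Twist

Fix $(m,\sigma)$ and a vector $\ell$ with positive components, and consider the family

$$
W_r(z)=W(z)+r\,\ell\cdot z,\qquad r\in\mathbb R .
$$

Let $(r_1,r_2)$ be a maximal open interval on which $W_r$ has a nondegenerate minimum. The endpoint $r_2$ is finite, since $W_r$ has no critical points for large $r$. By Lemma 1, the area $A(E,r)$ is analytic on the connected set

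$$
D=\{(E,r):r_1<r<r_2,\ E_e(r)<E<E_e(r)+d(r)\}.
$$

**Lemma 2.** *The Hessian determinant $\det D^2A$ is nonzero almost everywhere on $D$. The same holds for wells around maxima.*

*Proof.* By analyticity, it suffices to show that the determinant is not identically zero.

*Case 1: $r_1=-\infty$.* Suppose that it vanishes identically. As $\lambda\to\infty$,

$$
\lambda^{-3}W_{\lambda^2r}(\lambda z)\to\tfrac13(z_1^3+z_2^3)+r\,\ell\cdot z,\qquad r<0 .
$$

The functions $\lambda^{-2}A(\lambda^3E,\lambda^2r)$ converge, locally in $C^2$, to the area function of this limit. So we may assume that $m=0$ and $\sigma=0$.

Then $A(\lambda^3E,\lambda^2r)=\lambda^2A(E,r)$. Differentiating Euler's identity $3EA_E+2rA_r=2A$ gives

$$
3EA_{EE}+2rA_{Er}=-A_E,\qquad3EA_{Er}+2rA_{rr}=0 .
$$

Consequently $\det D^2A=A_EA_{Er}/(2r)$. Since $A_E=T>0$, we get $A_{Er}\equiv0$, and hence $3E\,T_E=-T$. Thus $T=\mathrm{const}\cdot|E|^{-1/3}$ at fixed $r$.

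However, all critical points of the limiting cubic are nondegenerate, so $T$ diverges only logarithmically at the rim of the well. A multiple of $|E|^{-1/3}$ either stays bounded there or diverges as a power. This is a contradiction.

*Case 2: $r_1$ is finite.* We show that the image of $\nabla A$ contains an open set. Sard's theorem then gives the claim.

We have $E_e'=\ell\cdot z_e$ and $E_e''=-\ell^T(D^2W)^{-1}\ell<0$. The critical points stay bounded, so $E_e$ extends to a continuous, strictly concave function on $[r_1,r_2]$.

The depth tends to zero at both ends. Otherwise a limit $Q_*$ of the quadratic forms would satisfy $4Q_*^3\ge27d_0K^2$ for some $d_0>0$. By maximality of the interval, $Q_*$ is degenerate. This forces $K$ to have a multiple zero on the unit circle, whereas its zeros are simple.

Choose $r_0\in(r_1,r_2)$. Put $k_1=E_e'(r_0)$, and take $0<k_2<1/T_e(r_0)$, where $T_e$ is the period of small oscillations. Consider

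$$
F(E,r)=E-k_1r-k_2A(E,r),\qquad \partial_EF=1-k_2T .
$$

Let $F_0=E_e(r_0)-k_1r_0$, which is the strict maximum of $E_e-k_1r$. Then:

- On the lower edge $E=E_e(r)$ we have $F\le F_0$.
- Just above this edge, at $r=r_0$, we have $F>F_0$.
- As $r\to r_1$ or $r\to r_2$ we have $\limsup F<F_0$, because $d\to0$.
- For each $r$ we have $\partial_EF<0$ near the upper edge, because $T\to\infty$.

So $F$ attains its maximum inside $D$, and there $\nabla A=(1/k_2,-k_1/k_2)$. The admissible pairs $(k_1,k_2)$ form an open set. ∎

### 4.3 From Flows to Maps

We use the classical KAM theorem for maps in the following qualitative form; see [12], or combine [13] and [14].

**KAM theorem.** *Let $D_0\subset\mathbb R^2$ be a closed disk. Let $H$ be real analytic near $D_0$, with $\nabla H$ a diffeomorphism onto its image. Suppose that real-analytic, exact symplectic maps $F_k$ converge to*

$$
(I,\vartheta)\mapsto(I,\vartheta+\nabla H(I))
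$$

*uniformly on a complex neighborhood of $D_0\times\mathbb T^2$. Then $D_0\times\mathbb T^2$ is covered, up to a set whose measure tends to zero, by a compact union of KAM tori of $F_k$. These tori are graphs over $\mathbb T^2$ with uniformly small slopes.*

The map (6) has one fast frequency, and its twist vanishes as $h\to0$. We avoid both difficulties by applying the theorem to a high iterate.

Equip $\mathbb R^4$ with a constant symplectic form. Let $\Phi^\theta$ be either the identity for all $\theta$, or a linear symplectic rotation of one canonical plane through the angle $\theta$. Put $L=\Phi^\omega$, and in the second case assume that $e^{ij\omega}\ne1$ for $j=1,2,3$. Consider symplectic diffeomorphisms

$$
M_k=L\circ(\operatorname{id}+\epsilon_kX_k),\qquad\epsilon_k\downarrow0,
$$

where the $X_k$ are polynomial vector fields of degree at most two that converge to $X$. Let $\bar X$ be the average of $\Phi^{-\theta}X\circ\Phi^\theta$ over $\theta$, and let $\varphi^\tau$ be its flow. Denote the sets of bounded orbits of $M_k$ and $\varphi^\tau$ by $\mathcal B_k$ and $\mathcal B_\infty$.

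**Lemma 3.** *Assume the following.*

1. *All the sets $\mathcal B_k$ lie in a fixed ball.*
2. *Almost every point of $\mathcal B_\infty$ lies on an invariant torus near which there are analytic action-angle variables. In these variables $\bar X$ has a Hamiltonian $H(I)$ with $\det D^2H\ne0$, and $\Phi^\theta$ is a constant translation of the angles.*

*Then the Lebesgue measure of $\mathcal B_k$ tends to that of $\mathcal B_\infty$. Compact unions of KAM tori of $M_k$ fill $\mathcal B_k$ up to a set whose measure tends to zero.*

*Proof.* We begin with first-order averaging, as in [15]. The sequence $y_t=L^{-t}M_k^t(y_0)$ obeys

$$
y_{t+1}=y_t+\epsilon_k\sum_{|j|\le3}e^{ij\omega t}X_{k,j}(y_t),
$$

where the $X_{k,j}$ are the Fourier coefficients of $\Phi^{-\theta}X_k\circ\Phi^\theta$. In particular $X_{k,0}\to\bar X$. The substitution

$$
\tilde y_t=y_t-\epsilon_k\sum_{j\ne0}\frac{e^{ij\omega t}}{e^{ij\omega}-1}X_{k,j}(y_t)
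$$

gives $\tilde y_{t+1}=\tilde y_t+\epsilon_kX_{k,0}(\tilde y_t)+O(\epsilon_k^2)$ on compact subsets of $\mathbb C^4$. By Gronwall's inequality,

$$
L^{-t}M_k^t(y_0)-\varphi^{\epsilon_kt}(y_0)\to0 \tag{13}
$$

uniformly for bounded $|\epsilon_kt|$, as long as either trajectory stays in a given compact set.

If a point belongs to infinitely many $\mathcal B_k$, then assumption 1 and (13) show that it belongs to $\mathcal B_\infty$. By Fatou's lemma, the upper limit of the measures of $\mathcal B_k$ is at most the measure of $\mathcal B_\infty$.

For the lower bound, let $N_k=\lfloor1/\epsilon_k\rfloor$. It suffices to treat subsequences along which $N_k\omega$ converges modulo $2\pi$, say to $\theta_0$. By assumption 2, countably many action-angle charts $D_0\times\mathbb T^2$, on each of which $\nabla H$ is a diffeomorphism, cover almost all of $\mathcal B_\infty$. On a complex neighborhood of each chart, (13) gives

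$$
M_k^{N_k}\to\Phi^{\theta_0}\circ\varphi^1 .
$$

The limit is the integrable map generated by $H$ plus a linear function of $I$. The maps $M_k^{N_k}$ are exact, since they are symplectic on all of $\mathbb R^4$. So the KAM theorem applies to them.

Each resulting torus $\mathcal T$ is invariant under $M_k$ itself. To see this, note that $M_k$ is $C^1$-close to a translation of the angles. Hence $M_k\mathcal T$ is also a Lagrangian graph. By exactness, the two graphs differ by the differential of a function on $\mathbb T^2$, so they intersect. Both are minimal sets of $M_k^{N_k}$, so they coincide.

On $\mathcal T$, the map $M_k$ commutes with a minimal translation and is therefore a translation. It is Diophantine because its $N_k$-th power is. Thus $\mathcal T\subset\mathcal B_k$ is a KAM torus of $M_k$. Taking more and more charts, we find that the measure of these tori has lower limit at least the measure of $\mathcal B_\infty$. Together with the upper bound, this proves both claims. ∎

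### 4.4 Elliptic Bubbles

We can now compute the volume. Define

$$
\ell_{1,2}=\frac{|\alpha+3\delta\pm\sqrt3\,\mu|}{2\sqrt3},\qquad
V(m,\sigma)=\frac\pi{12}\,\nu^2\sqrt{4-\nu^2}\int_0^\infty\mathcal A(m-r\ell,\sigma)\,dr . \tag{14}
$$

This function satisfies $V(\lambda^2m,\lambda\sigma)=\lambda^4V(m,\sigma)$. Under the hypotheses below, it is positive whenever $W$ has a nondegenerate extremum.

**Theorem 4.** *Fix $C$ with $\varepsilon_1=1$, $0<\nu^2<4$ and $\nu^2\ne3$. Then $V$ is continuous, and as $(a,b,c)\to0$ in any manner,*

$$
\operatorname{Vol}\mathcal B=V(m,\sigma)+o(h^4). \tag{15}
$$

*A compact union of KAM tori fills $\mathcal B$ up to a set of volume $o(h^4)$.*

*Proof.* The matrix $S$ is definite. The symmetry $(\hat C,q,\sigma)\to(-\hat C,-q,-\sigma)$ of (3) preserves $\mathcal A$, so we may assume that $S>0$. Then $\ell=(S_{22},S_{11})$.

Take a sequence of parameters with $h_k\to0$ for which the scaled parameters $(m/h_k^2,\sigma/h_k)$ converge. From now on $(m,\sigma)$ denotes the limit. After scaling $y$ by $h_k$, the map (6) has the form required in Lemma 3, with $\epsilon_k=h_k$. The limit $X$ is the Hamiltonian vector field of $W(z+w)$. The condition $e^{ij\omega}\neq1$ for $j=1,2,3$ holds because $\nu^2\notin\{0,3,4\}$. Assumption 1 follows from Theorem 3.

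Let $\Sigma=(\det S)S^{-1}$, and introduce polar coordinates by

$$
w=\sqrt{2r}\,\Sigma^{1/2}(\cos\theta,\sin\theta)^T,\qquad dw=\sqrt{\det S}\;dr\,d\theta .
$$

Then $R$ shifts $\theta$ by $\pm\omega$. The $\theta$-average of $ww^T$ is $r\Sigma$, and odd moments vanish. So the averaged Hamiltonian is

$$
\bar H=W(z)+\tfrac r2\operatorname{tr}\big(D^2W(z)\,\Sigma\big)=W_r(z)-\sigma S_{12}\,r . \tag{16}
$$

Under its flow, $r$ is constant and $\dot z=(\nu J)^{-1}\nabla W_r(z)$. Thus the gyration replaces $m$ by $m-r\ell$ in the drift of the guiding center.

By Lemma 1, almost every point of $\mathcal B_\infty$ lies on the product of a circle $r=\mathrm{const}>0$ and a periodic orbit in a well of $W_r$. The actions of this torus are constant multiples of $r$ and $A(E,r)$, where $E$ is the value of $W_r$. The rotation of $w$ is the flow of the first action, so it translates the angles.

The graph of $\bar H$ as a function of the actions is an affine image of the surface $\{(E,r,A(E,r))\}$. Each of the two Hessian determinants vanishes exactly where the Gauss curvature of this surface does. Hence Lemma 2 gives assumption 2.

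Finally, $d\xi\,d\eta=\frac{\nu^2}{12}\sqrt{\det S}\,dz\,dr\,d\theta$ and $\det S=\frac14(4-\nu^2)$. Therefore the volume of $\mathcal B_\infty$ is (14). Lemma 3 shows that $h_k^{-4}\operatorname{Vol}\mathcal B\to V(m,\sigma)$, and it gives the statement about tori along our sequence.

The sequence was arbitrary, subject only to the convergence of the scaled parameters. A diagonal argument therefore shows that $V$ is continuous. The scaled parameters range over a compact set, so both error terms are uniform. ∎

Consider in particular a line $(a,b,c)=\Delta(a^*,b^*,c^*)$ with $a^*<-\sqrt3|b^*|$. Along it, two doubly elliptic and two elliptic-hyperbolic points are born. As $\Delta\downarrow0$,

$$
\operatorname{Vol}\mathcal B\sim V(m^*,0)\,\Delta^2,\qquad m^*_{1,2}=-a^*\pm\sqrt3\,b^* .
$$

The constant is positive and is given by (12) and (14). Each of the two bubbles contributes half of it, and the proportion of $\mathcal B$ occupied by KAM tori tends to one. This covers the main example of [6], $(\alpha,\mu,\delta)=(1,0.1,0.5)$, for which $\nu^2=2.01$.

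If $b=\mu=0$, the integral can be evaluated:

$$
\operatorname{Vol}\mathcal B\sim\frac{\pi^2}2\,\frac{\nu^2\sqrt{4-\nu^2}}{|\alpha+3\delta|}\,a^2 . \tag{17}
$$

When also $\alpha=3\delta$, the coefficient of $a^2$ is $\pi^2\nu^2/(2\sqrt3)$, which tends to $2\pi^2/\sqrt3$ as $\nu^2\uparrow4$. So the constant $3\pi^2/2$ in (9) cannot be reduced by a factor larger than $3\sqrt3/4<1.3$.

### 4.5 Unstable Gyration

There are no bubbles when the gyration is hyperbolic, and the leading term vanishes when it is parabolic.

**Theorem 5.** *Fix $C$ with $\nu\ne0$.*

1. *If $\det S<0$, then for small $h$ the set $\mathcal B$ is a Lipschitz graph over a subset of the $z$-plane. In particular $\operatorname{Vol}\mathcal B=0$.*
2. *If $\det S=0$ and $S\neq0$, then $\operatorname{Vol}\mathcal B=o(h^4)$.*

*Proof.* For the first part, let $(w^u,w^s)$ be coordinates along the eigenvectors of $R$, whose eigenvalues are $\lambda^{\pm1}$ with $|\lambda|>1$. Use the norm $\|y\|=\max(|z|,|w^u|,|w^s|)$. By Theorem 3 and (6), the difference $\bar y_t$ of two bounded orbits satisfies

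$$
\|\bar y_{t+1}-L\bar y_t\|\le\kappa h\|\bar y_t\|
$$

for some constant $\kappa$. Take $h$ so small that $|\lambda|-\kappa h>1+\kappa h$.

If $|\bar w^u_t|=\|\bar y_t\|>0$ at some time, this equality persists and $\|\bar y_t\|$ grows exponentially. That is impossible. The inverse map excludes $|\bar w^s_t|=\|\bar y_t\|>0$ in the same way. Hence $\|\bar y_t\|=|\bar z_t|$, which is the Lipschitz property.

For the second part, $R$ is a nontrivial Jordan block with eigenvalue $-1$, so $\|L^t\|\to\infty$. Scale $y$ by $h$, and let $\operatorname{meas}$ denote Lebesgue measure in the scaled variables. The proof of Theorem 2 shows that $\int_{\mathcal B}|y|^2dy\le\kappa$, uniformly in $h$. By Chebyshev's inequality and invariance, for any $\rho>0$ and any $t$,

$$
\operatorname{meas}\mathcal B\le2\kappa\rho^{-2}+\operatorname{meas}\{|y|\le\rho,\ |M^ty|\le\rho\}.
$$

As $h\to0$, $M^t\to L^t$ uniformly on the ball. The last set is therefore eventually contained in the intersection of that ball with a slab of width $4\rho/\|L^t\|$. Let $h\to0$, then $t\to\infty$, and then $\rho\to\infty$. ∎

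## 5. Coupled Hénon Maps

When $C$ is symmetric there is no fast gyration, and the exponent changes. If in addition $\alpha=3\delta$, then $\hat C$ is diagonal by (5), and (3) describes two Hénon maps with coupling $\sigma$. This family includes both matrices that model accelerator modes in [6, §5].

**Theorem 6.** *If $\nu=0$, then $\operatorname{Vol}\mathcal B=O(h^5)$. Suppose also that $\alpha=3\delta$ and $(a,b,c)=\Delta(a^*,b^*,c^*)$, with $a^*<-\sqrt3|b^*|$. Then, as $\Delta\downarrow0$,*

$$
\operatorname{Vol}\mathcal B\sim\tfrac{96}{25}\,(a^2-3b^2)^{5/4},
$$

*and the proportion of $\mathcal B$ occupied by KAM tori tends to one.*

*Proof.* Put $q=h\tilde q$ and $\hat Cq-p=h^{3/2}\tilde p$, so that $dq\,dp=h^5d\tilde q\,d\tilde p$. By Theorem 3, the scaled set $\mathcal B$ lies in a fixed ball. This proves the first claim.

With scaled parameters in $W$, the map is

$$
\tilde p'=\tilde p+\sqrt h\,\nabla W(\tilde q),\qquad\tilde q'=\tilde q+\sqrt h\,\hat C^{-1}\tilde p' .
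$$

This has the form of Lemma 3 with $L=\operatorname{id}$. Along the given line the scaled $\sigma$ tends to zero, and the scaled $m_i$ have positive limits. The limiting Hamiltonian is the sum over $i=1,2$ of

$$
\frac{\tilde p_i^2}{2\hat C_{ii}}-\frac{\tilde q_i^3}3+m_i\tilde q_i .
$$

For each summand the bounded orbits fill a homoclinic loop, of area

$$
2\sqrt{\tfrac23|\hat C_{ii}|}\int_{-2\sqrt{m_i}}^{\sqrt{m_i}}(\sqrt{m_i}-x)\sqrt{x+2\sqrt{m_i}}\;dx=\tfrac{24}5\sqrt{2|\hat C_{ii}|}\;m_i^{5/4}.
$$

Inside the loop the period is analytic and unbounded, so its derivative is nonzero almost everywhere. This gives assumption 2 of Lemma 3. Multiply the two areas, use $|\hat C_{11}\hat C_{22}|=1$, and divide by $12$. In unscaled parameters $m_1m_2\sim a^2-3b^2$, and the result follows. ∎

## 6. Summary and Outlook

We have shown that Moser's map has bounded orbits exactly when it has fixed points, and we have determined how much volume the quadfurcation creates. The table gives the results for $\varepsilon_2=1$ along a line $\Delta(a^*,b^*,c^*)$ with $a^*<-\sqrt3|b^*|$, as $\Delta\downarrow0$.

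| Matrix $C$ | $\operatorname{Vol}\mathcal B$ | Theorem |
|---|---|---|
| $\varepsilon_1=1$, $0<\nu^2<4$, $\nu^2\ne3$ | $\sim V(m^*,0)\Delta^2$, dominated by tori | 4 |
| $\varepsilon_1=1$, $\nu^2>4$; or $\varepsilon_1=-1$, $\nu\ne0$ | exactly $0$ | 5 |
| $\varepsilon_1=1$, $\nu^2=4$, $C\neq-C^T$ | $o(\Delta^2)$ | 5 |
| $\nu=0$, $\alpha=3\delta$ | $\sim\frac{96}{25}(a^2-3b^2)^{5/4}$, dominated by tori | 6 |
| $\nu=0$, general | $O(\Delta^{5/2})$ | 6 |
| $\varepsilon_1=1$, $\nu^2=3$; or $C=-C^T$ | $O(\Delta^2)$ | 2 |

In the last two rows we have only upper bounds. The last row consists of the resonances $R^3=\operatorname{id}$ and $R=-\operatorname{id}$; the first of these contains the example with two bubbles displayed in [7]. At these resonances additional terms can survive the averaging in (16). For a general symmetric $C$, the limiting Hamiltonian is not separable. In each case our lower bound would need a substitute for integrability.

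The proof gives no rate for the error in (15). A rate would require control of the twist near the separatrices. We have also not treated the volume for $\varepsilon_2=-1$ or $0$, where no combination of the components of $\nabla U$ has a definite quadratic part, as (7) does.
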